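\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ra}{\mathcal{R}^{\alpha}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ces\`aro sums and the maximal functional calculus]{Ces\`aro sums and the maximal functional calculus on superreflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A60, 47A35; 46B70, 46J15}
\keywords{$(C,\alpha)$-bounded operators; algebra homomorphisms; Abel means; superreflexive spaces; Foguel--Hankel operators}

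\begin{abstract}
Abadias, Lizama, Miana and Velasco proved that an operator is $(C,\alpha)$-bounded exactly when it induces a bounded homomorphism on a certain subalgebra $\tau^\alpha$ of $\ell^1$. We show that on superreflexive spaces this homomorphism extends to an explicit Fr\'echet algebra $\Ra$, which is not contained in $\ell^1$. For every $\alpha>0$ the extension is the largest possible: a holomorphic function acts boundedly on all $(C,\alpha)$-bounded operators on superreflexive spaces if and only if it belongs to $\Ra$. The proofs use the variation of Abel means and Foguel--Hankel operators on interpolation spaces. In the last section we show that the extension property characterizes superreflexivity, and we discuss larger weights and Hilbert spaces.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha>0$, and let $k^\beta(n)$ be the $n$th Taylor coefficient of $(1-z)^{-\beta}$. Evaluated at a bounded operator $T$ on a complex Banach space $X$, the polynomials
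\[
h_n(z)=\sum_{j=0}^nk^\alpha(n-j)z^j,\qquad m_n=\frac{h_n}{k^{\alpha+1}(n)},\qquad n\ge0,
\]
give the Ces\`aro sums and the Ces\`aro means of order $\alpha$ of $T$. One calls $T$ \emph{$(C,\alpha)$-bounded} if $K_T:=\sup_n\|m_n(T)\|<\infty$.

Abadias, Lizama, Miana and Velasco \cite{ALMV} used Weyl differences to attach to this condition a convolution algebra $\tau^\alpha=\tau^\alpha(k^{\alpha+1})\subset\ell^1$. As an algebra of power series, it is
\[
\tau^\alpha=\Big\{f=\sum_{n\ge0}\lambda_nm_n:\ \|f\|:=\sum_{n\ge0}|\lambda_n|<\infty\Big\}.
\]
Their main result \cite[Theorem 3.5 and Corollary 3.7]{ALMV} shows that $T$ is $(C,\alpha)$-bounded if and only if there is a bounded unital homomorphism $\theta:\tau^\alpha\to\B(X)$ with $\theta(z)=T$. The same algebra is the domain of the bounded calculus in later work on the Katznelson--Tzafriri theorem \cite{A}, the Poisson equation \cite{AGL} and fractional powers \cite{BM}.

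If all Banach spaces are allowed, $\tau^\alpha$ cannot be enlarged, as multiplication by $z$ on $\tau^\alpha$ shows. Many natural examples, however, act on $L^p$-spaces with $1<p<\infty$ or on other superreflexive spaces. For power bounded operators on Hilbert space, Peller \cite{Pe} found a calculus larger than $\ell^1$, and Pisier \cite{Pi} showed that it is still not optimal. Larger calculi are also available under Ritt's resolvent condition, see \cite{Sch,BGT}. We know of no such result for $(C,\alpha)$-bounded operators. This leads to the question:

\smallskip
$(Q)$ What is the largest algebra on which every $(C,\alpha)$-bounded operator on a superreflexive space induces a homomorphism?
\smallskip

We answer $(Q)$ for every $\alpha>0$. The answer is stated in terms of the Abel means
\[
a_t(z)=\frac1{1+t(1-z)},\qquad t\ge0 .
\]
We consider sums $\sum_{i=1}^Ng_i(a_{s_i}-a_{t_i})$, where $\|g_i\|\le1$ and the intervals $[s_i,t_i]$ do not overlap. The triangle inequality bounds such a sum by a multiple of $N$. Giving it the weight $N^{1/p}$ instead produces a Banach space $\Ra_p$ (Definition \ref{def}). One has $\Ra_1=\tau^\alpha$, and $\Ra=\bigcap_{p>1}\Ra_p$ is a Fr\'echet algebra that contains $\tau^\alpha$ and is not contained in $\ell^1$.

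Our first result is that, for an operator $T$ on a superreflexive space $X$, conditions (i) and (ii) below are equivalent (Theorem \ref{ext} and Corollary \ref{char}).
\begin{itemize}
\item[(i)] $T$ is $(C,\alpha)$-bounded.
\item[(ii)] There is a continuous unital homomorphism $\theta:\Ra\to\B(X)$ with $\theta(z)=T$.
\end{itemize}
The second and harder result is that nothing larger is possible. For $f$ holomorphic in the unit disc, conditions (a) and (b) are equivalent (Theorem \ref{max}).
\begin{itemize}
\item[(a)] $f\in\Ra$.
\item[(b)] $\sup_{0\le r<1}\|f(rT)\|<\infty$ for every $(C,\alpha)$-bounded operator $T$ on a superreflexive space.
\end{itemize}

Section 2 collects estimates in $\tau^\alpha$. Section 3 introduces $\Ra_p$ and extends the homomorphism. The definition is modelled on the step function classes of Coifman, Rubio de Francia and Semmes \cite{CRS}. The proof adapts to Abel means the halving argument for bases due to Gurari\u{\i} and Gurari\u{\i} \cite{GG} and James \cite{J}.

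Section 4 proves maximality. The extremal operators have the Foguel--Hankel form used by Peller \cite{Pe} on Hardy spaces. Here they act on interpolation spaces between $\tau^\alpha$ and $L^2(\mu)$, where $\mu$ is chosen by a stopping time argument.

Section 5 shows that the implication (i)$\Rightarrow$(ii) characterizes superreflexivity, and that for the weights $k^{\gamma+1}$ with $\gamma>\alpha$ the theorem of \cite{ALMV} is already optimal. We also prove that (b) no longer implies (a) if only Hilbert spaces are tested. We do not determine the maximal algebra for Hilbert spaces, nor the one for $\alpha=0$.

\medskip
\noindent{\bf Notation.} We write $\D$ for the open unit disc, $\hat f(n)$ for Taylor coefficients, and $\|f\|_{\ell^1}=\sum|\hat f(n)|$. For a function $f$, the symbol $\|f\|$ always means the norm of $\tau^\alpha$. For $c\in(\tau^\alpha)^*$ and $g\in\tau^\alpha$, we denote by $gc$ the functional $f\mapsto c(gf)$, and by $\|\cdot\|_*$ the dual norm. For $0\le r<1$ we put
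\[
E_rf(z)=f(rz),\qquad D_rf(z)=\partial_rE_rf(z)=zf'(rz).
\]
The letter $C$ and the symbol $O(\cdot)$ involve constants that depend only on the fixed parameters, such as $\alpha$ and $p$. We use freely that $k^\beta(n)$ is monotone in $n$ and comparable to $(n+1)^{\beta-1}$ for $\beta>0$. A space is superreflexive if and only if it has an equivalent uniformly convex norm \cite{En}, and this property passes to subspaces, duals and finite sums.

\section{Ces\`aro means and convolution Banach algebras}

This section contains the estimates in $\tau^\alpha$ needed later. We first recall some facts from \cite[Sections 2 and 3]{ALMV}; see also \cite[Sections 2 and 4]{AGL}.

For $\gamma\ge\alpha$, the space $\tau^\alpha(k^{\gamma+1})$ consists of the functions $f=\sum\lambda_nm_n$ for which the norm $\sum|\lambda_n|k^{\gamma+1}(n)/k^{\alpha+1}(n)$ is finite. Its product is bounded, its norm dominates $\|f\|_{\ell^1}$, and polynomials are dense in it. The coefficients are given by Weyl differences:
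\begin{equation}\label{weyl}
\lambda_n=k^{\alpha+1}(n)\sum_{l\ge0}k^{-\alpha}(l)\hat f(n+l).
\end{equation}
If $T$ is $(C,\alpha)$-bounded, then $f\mapsto f(T)=\sum\lambda_nm_n(T)$ is a homomorphism on $\tau^\alpha$ of norm $K_T$.

Since $k^{-\alpha}\in\ell^1$, each $\lambda_n$ is continuous for the supremum norm, and $\|z^n\|\le C(n+1)^\alpha$. In particular $\|E_rf\|\le C_r\|f\|_\infty$, and $f(rT)=(E_rf)(T)$ is defined for every $f$ holomorphic in $\D$.

For $n\ge1$ let $v_n=\sum_{u<n}h_u/k^{\alpha+2}(n-1)$. This is a convex combination of $m_0,\dots,m_{n-1}$. Let $V$ be the backward shift, $Vf=(f-f(0))/z$. Since $Vh_u=h_{u-1}$ and $Vh_0=0$, it is a contraction on $\tau^\alpha$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] For $n\ge1$,
\[
1-m_n=\frac n{\alpha+1}(1-z)v_n,\qquad zm_n'=nm_n-\frac{\alpha n}{\alpha+1}v_n .
\]
\item[(ii)] For $|\zeta|<1$, $\|(1-\zeta z)^{-1}\|=|1-\zeta|^\alpha(1-|\zeta|)^{-\alpha-1}$. Also $a_t=\sum_n\pi_t(n)m_n$, where $\pi_t$ is a probability distribution with mean $(\alpha+1)t$. Moreover,
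\[
\|(1-z)a_t\|\le\frac C{1+t},\qquad \|(1-m_n)a_t\|\le\frac{Cn}{1+t}.
\]
\item[(iii)] $E_rm_n$ is a combination of $m_0,\dots,m_n$ with nonnegative coefficients, and
\[
\|E_rm_n\|=m_n(r)\le\min\Big\{1,\frac C{(n+1)(1-r)}\Big\}.
\]
\item[(iv)] For every polynomial $f$,
\[
fh_n=\sum_{i\ge0}\hat f(i)h_{n+i}-\sum_{d\ge1}k^\alpha(n+d)V^df .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) For the first identity, sum $(1-z)h_u=h_u-h_{u+1}+k^\alpha(u+1)$ over $u<n$. For the second, use $(n-j)k^\alpha(n-j)=\alpha k^{\alpha+1}(n-j-1)$. In both cases note that $k^{\alpha+2}(n-1)=nk^{\alpha+1}(n)/(\alpha+1)$.

(ii) The expansion $(1-\zeta z)^{-1}=(1-\zeta)^\alpha\sum\zeta^nh_n$ gives the norm. With $r=t/(1+t)$ we have $a_t=(1-r)/(1-rz)$, so $\pi_t(n)=(1-r)^{\alpha+1}r^nk^{\alpha+1}(n)$. The two inequalities follow from $t(1-z)a_t=1-a_t$ and (i).

(iii) We have
\[
\sum_n\zeta^nE_rh_n=\Big(\frac{1-r\zeta}{1-\zeta}\Big)^\alpha\sum_j(r\zeta)^jh_j .
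\]
The first factor equals $\exp(\alpha\sum_{l\ge1}(1-r^l)\zeta^l/l)$, so its Taylor coefficients are nonnegative. The norm of $E_rm_n$ is therefore its value at $z=1$. In $m_n(r)=\sum_j\hat m_n(j)r^j$, the terms with $j\le n/2$ have $\hat m_n(j)\le C/(n+1)$, and the others contribute at most $r^{n/2}$.

(iv) For $f=z^i$ this is immediate from the definition of $h_{n+i}$.
\end{proof}

The next lemma says that a product of two long Ces\`aro means is hardly changed by a short Abel mean. It is here that $\alpha>0$ is essential. Put $\delta=\min\{\alpha,1\}$.

\begin{lemma}\label{gain}
For $j,n\ge0$ and $s\ge0$,
\[
\|(1-a_s)m_jm_n\|\le C\Big(\frac s{1+\min\{j,n\}}\Big)^\delta .
\]
\end{lemma}

\begin{proof}
Let $j\le n$. By Lemma \ref{basic}(ii) and Jensen's inequality, it suffices to prove
\[
\|(1-m_l)m_jm_n\|\le C\big(l/(j+1)\big)^\delta,\qquad l\ge0 .
\]
This is trivial unless $1\le l\le j$. In that case put $f=(1-m_l)m_j$. By Lemma \ref{basic}(i), $f=(1-z)g$ with $\|g\|\le Cl$ and $\deg g<2n$. We estimate the two sums in Lemma \ref{basic}(iv).

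The first sum has norm at most $k^{\alpha+1}(3n)\|f\|_{\ell^1}$. As $m_l$ is a convex combination of $1,z,\dots,z^l$, we have $\|f\|_{\ell^1}\le\max_{i\le l}\|(1-z^i)m_j\|_{\ell^1}$. The Taylor coefficients of $m_j$ are monotone on $[0,j]$, so $\|(1-z^i)m_j\|_{\ell^1}$ is twice the sum of the $i$ largest of them. That sum equals $k^{\alpha+1}(i-1)/k^{\alpha+1}(j)$ if $\alpha\le1$, and is at most $\alpha i/j$ if $\alpha\ge1$. Hence $\|f\|_{\ell^1}\le C(l/j)^\delta$.

Since $V^df=V^dg-V^{d-1}g$ for $d\ge1$, the second sum equals
\[
-k^\alpha(n+1)g+\sum_{d=1}^{2n-1}\big(k^\alpha(n+d)-k^\alpha(n+d+1)\big)V^dg .
\]
By monotonicity of $k^\alpha$, its norm is at most $Cln^{\alpha-1}$. Dividing by $k^{\alpha+1}(n)$, we get $\|fm_n\|\le C(l/j)^\delta+Cl/n$.
\end{proof}

Given $L\ge2$, we say that an index $u\ge0$ is \emph{adapted} to $r\in[0,1)$ if
\[
L^{-1}\le(u+1)(1-r)\le L .
\]
We write $D_r^Lf$ for the part of the expansion of $D_rf$ in the basis $(m_u)$ whose indices are adapted to $r$.

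\begin{lemma}\label{loc}
We have $\|D_rm_n\|\le(2\alpha+1)m_n'(r)$. For every polynomial $f$,
\[
\int_0^1\|D_rf\|\,dr\le C\|f\|,\qquad \int_0^1\|D_rf-D^L_rf\|\,dr\le CL^{-1/4}\|f\| .
\]
\end{lemma}

\begin{proof}
We may take $f=m_n$ with $n\ge1$. Write $E_rm_n=\sum_{j\le n}w_jm_j$, with $w_j\ge0$ and $\sum w_j\le1$. Then $rD_rm_n=\sum w_j\,zm_j'$. Evaluation at $z=1$ gives $\sum jw_j=(\alpha+1)rm_n'(r)$. By Lemma \ref{basic}(i), $\|zm_j'\|\le j(2\alpha+1)/(\alpha+1)$. This proves the first two assertions.

Put $\rho=1-r$. By the first assertion and Lemma \ref{basic}(iii), the range $\rho>\sqrt L/(n+1)$ contributes at most $CL^{-1/2}$ to the last integral.

In the remaining range, an index $u\le n$ fails to be adapted only if $u+1<U:=1/(L\rho)$, and this forces $r>1/2$. The coefficient of $m_u$ in $zm_j'$ is $u$ if $j=u$, and has modulus $\alpha k^{\alpha+1}(u)/k^{\alpha+1}(j)\le\alpha$ if $j>u$. So the part of $zm_j'$ with $u+1<U$ has norm at most $\min\{2n,(1+\alpha)U\}\le C\sqrt{nU}$. Finally,
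\[
\int_0^{\sqrt L/n}\sqrt{\frac n{L\rho}}\,d\rho=2L^{-1/4}.\qedhere
\]
\end{proof}

For $l\ge0$ let $r_l=1-2^{-l}$ and $I_l=[r_l,r_{l+1})$. Let $\nu_l$ be the probability measure on the circle $\{r_{l+2}e^{\ii\varphi}:|\varphi|\le\pi\}$ whose density is proportional to $2^{-l}(2^{-l}+|\varphi|)^{-2}$. Fix an integer $M\ge\alpha+2$.

\begin{lemma}\label{local}
Let $F\in\tau^\alpha$, $\sigma\in\overline{I_l}$, $\Lambda\ge1$ and $s=2^l/\Lambda$. Then
\[
|F(\sigma)|\le C\int|F|\,d\nu_l,\qquad
\|a_s^ME_\sigma F\|\le C\Lambda^M\int|F|\,d\nu_l+C\Lambda^{-1}\|F\| .
\]
\end{lemma}

\begin{proof}
Put $\rho=2^{-l}$, $R=r_{l+2}$ and $\zeta=\sigma e^{-\ii\varphi}/R$. Then $1-|\zeta|\ge\rho/4$ and $|1-\zeta|\le\rho+|\varphi|$. Cauchy's formula and Lemma \ref{basic}(ii) give, for $G\in\tau^\alpha$,
\[
\|E_\sigma G\|=\Big\|\int_{-\pi}^\pi\frac{G(Re^{\ii\varphi})}{1-\zeta z}\frac{d\varphi}{2\pi}\Big\|
\le C\rho^{-\alpha-1}\int_{-\pi}^\pi|G(Re^{\ii\varphi})|(\rho+|\varphi|)^\alpha d\varphi .
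\]
Since $|a_s(Re^{\ii\varphi})|\le(s|1-Re^{\ii\varphi}|)^{-1}\le C\Lambda\rho/(\rho+|\varphi|)$, we obtain
\[
\|E_\sigma(a_s^MF)\|\le C\Lambda^M\int|F|\,d\nu_l .
\]
For the first inequality, take $\Lambda=1$, evaluate at $z=1$ and note that $a_s(\sigma)\ge1/2$. For the second, note that $a_s-E_\sigma a_s=s(1-\sigma)z\,a_s\,E_\sigma a_s$ has norm at most $C/\Lambda$.
\end{proof}

\section{Abel means and algebra homomorphisms}

We now define the new spaces and extend the homomorphism of \cite{ALMV} to them.

\begin{definition}\label{def}
For $N\ge1$, an \emph{$N$-block} is a function
\[
b=g_0+\sum_{i=1}^Ng_i\,(a_{s_i}-a_{t_i}),
\]
where $\|g_i\|\le1$ for $0\le i\le N$ and
\begin{equation}\label{int}
0\le s_1\le t_1\le s_2\le\dots\le s_N\le t_N<\infty .
\end{equation}
For $1\le p<\infty$, the space $\Ra_p$ consists of the functions $f=\sum_{n}\xi_nb_n$, where $b_n$ is an $N_n$-block and $\sum|\xi_n|N_n^{1/p}<\infty$. The infimum of these sums is denoted by $\|f\|_{[p]}$. We put $\Ra=\bigcap_{p>1}\Ra_p$, with the topology given by these norms.
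\end{definition}

For $|z|\le1$ we have
\[
\sum_i|a_{s_i}(z)-a_{t_i}(z)|\le\int_0^\infty\frac{|1-z|}{1+t^2|1-z|^2}\,dt\le\frac\pi2 .
\]
So blocks are uniformly bounded, and the series above converges uniformly on $\overline\D$. Thus $\Ra_p$ is a Banach space, being a quotient of an $\ell^1$-space, and $\|f\|_\infty\le3\|f\|_{[p]}$. It contains $\tau^\alpha$ densely, with $\|f\|_{[p]}\le\|f\|$. The norms decrease as $p$ increases, so $\Ra$ is a Fr\'echet space. Since an $N$-block satisfies $\|b\|\le CN$, we have $\Ra_1=\tau^\alpha$.

The following theorem is the first half of the answer to $(Q)$. We write $\delta_X$ for the modulus of convexity of $X$.

\begin{theorem}\label{ext}
Let $X$ be uniformly convex and let $T\in\B(X)$ satisfy $K_T\le K$. Define $p>1$ by
\[
2^{1/p}=\max\Big\{\frac32,\ 2-2\delta_X\Big(\frac1{4K}\Big)\Big\}.
\]
Then for every $f\in\Ra_p$ the limit $f(T):=\lim_{r\to1}f(rT)$ exists in operator norm, and
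\[
\|f(rT)\|\le CK^2\|f\|_{[p]},\qquad0\le r\le1 .
\]
\end{theorem}

\begin{proof}
We have $-\partial_ta_t=(1-z)a_t^2$ and $(1-a_x)(1-z)a_t^2=xa_x((1-z)a_t)^2$. By Lemma \ref{basic}(ii) there is $C_0\ge1$ such that, for all $x\ge0$,
\begin{equation}\label{sep}
\int_0^x\|a_x\,\partial_ta_t\|\,dt\le C_0,\qquad\int_x^\infty\|(1-a_x)\,\partial_ta_t\|\,dt\le C_0 .
\end{equation}
Put $A_t=a_t(T)$, so that $\|A_t\|\le K$. Let $\omega(N)$ be the supremum of
\[
\Big\|\sum_{i=1}^N(A_{s_i}-A_{t_i})y_i\Big\|
\]
over all vectors with $\|y_i\|\le1$ and all intervals as in \eqref{int}. Then $\omega$ is nondecreasing, $\omega(1)\le2K$ and $\omega(2N)\le2\omega(N)$.

Suppose that $\omega:=\omega(N)\ge8C_0K$. Split a sum of $2N$ terms into its first half $u$ and its second half $v$, and let $x=t_N$. By \eqref{sep}, $\|A_xu\|\le C_0K$ and $\|v-A_xv\|\le C_0K$. Hence
\[
K\|u-v\|\ge\|A_x(v-u)\|\ge\|v\|-\omega/4 .
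\]
If $\|v\|\le\omega/2$, then $\|u+v\|\le3\omega/2$. Otherwise $\|u-v\|\ge\omega/(4K)$, and uniform convexity gives $\|u+v\|\le2\omega(1-\delta_X(1/(4K)))$. Thus, for every $N$,
\[
\omega(2N)\le\max\{2^{1/p}\omega(N),16C_0K\}.
\]
By induction, $\omega(N)\le32C_0KN^{1/p}$. Taking $y_i=g_i(T)y$, we get $\|b(T)\|\le CK^2N^{1/p}$ for every $N$-block $b$.

By Lemma \ref{basic}(iii), $K_{rT}\le K$, so the same bound holds for $b(rT)$. Also $E_rb\to b$ in $\tau^\alpha$. If $f=\sum\xi_nb_n$ is as in Definition \ref{def}, then $f(rT)=\sum\xi_nb_n(rT)$ for $r<1$. This series converges uniformly in $r$, and each term has a limit as $r\to1$. The theorem follows.
\end{proof}

\section{Foguel--Hankel operators and the maximal algebra}

In this section we construct, for each $p>1$, an operator whose calculus dominates $\|\cdot\|_{[p]}$. We begin with a criterion for a family of functionals to be controlled by a single operator on a superreflexive space.

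\begin{lemma}\label{foguel}
Let $\gamma\ge\alpha$, $A=\tau^\alpha(k^{\gamma+1})$, $0<\vartheta<1$ and $C_1>0$, and let $\mathcal S\subset A^*$ be countable. Suppose that for each $c\in\mathcal S$ there are $c^\circ,\psi\in A^*$ and a probability measure $\mu$ on $\overline\D$, whose support contains a circle centred at $0$, such that for all polynomials $h$ and $F$,
\begin{align}
c(h)&=c^\circ(h)+\psi(h'),\label{f1}\\
|c^\circ(F)|&\le C_1\|F\|_A^{1-\vartheta}\|F\|_{L^2(\mu)}^\vartheta,\label{f2}\\
|\psi(h'F)|&\le C_1\|h\|_A\|F\|_A^{1-\vartheta}\|F\|_{L^2(\mu)}^\vartheta .\label{f3}
\end{align}
Then there is an operator $T$ on a superreflexive space such that, for all polynomials $h$,
\[
C^{-1}\sup_{c\in\mathcal S}|c(h)|\le\|h(T)\|\le C\|h\|_A .
\]
\end{lemma}

\begin{proof}
Fix $c\in\mathcal S$. By density, \eqref{f2} and \eqref{f3} hold for all $F\in A$. The algebra $A$ embeds injectively and contractively in $H=L^2(\mu)$. Put $\eta=\vartheta/4$, and let $Y=[A,H]_\eta$ be the complex interpolation space. Then $A$ is dense in $Y$ and $\|1\|_Y\le1$. Multiplication by $h\in A$ has norm at most $C\|h\|_A$ on $A$ and on $H$, hence on $Y$.

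We claim that for every polynomial $h$ and all $f,g\in A$,
\begin{equation}\label{bil}
|\psi(h'fg)|\le C\|h\|_A\|f\|_Y\|g\|_Y,\qquad|c^\circ(fg)|\le C\|f\|_Y\|g\|_Y .
\end{equation}
Let $\|f\|_Y=\|g\|_Y=1$. Since $Y\subset(A,H)_{\eta,\infty}$ \cite[Theorem 4.7.1]{BL}, there are $u_i\in A$, $i\ge0$, with
\[
\|u_i\|_A+2^i\|f-u_i\|_H\le C2^{i\eta}.
\]
As $f\in A$, we may take $u_i=f$ for large $i$. With $f_0=u_0$ and $f_i=u_i-u_{i-1}$, we get a finite sum $f=\sum f_i$ in which $\|f_i\|_A\le C2^{i\eta}$ and $\|f_i\|_H\le C2^{i\eta-i}$. Decompose $g$ in the same way. Then
\[
\|f_ig_j\|_A\le C2^{(i+j)\eta},\qquad\|f_ig_j\|_H\le C2^{(i+j)\eta-\max\{i,j\}} .
\]
So $\|f_ig_j\|_A^{1-\vartheta}\|f_ig_j\|_H^\vartheta\le C2^{-(i+j)\vartheta/4}$, and summation gives \eqref{bil}.

Let $S$ be multiplication by $z$ on $Y$, and let $S^*$ be its Banach space adjoint. By \eqref{bil} with $h=z$, the formula $\langle Gf,g\rangle=\psi(fg)$ defines a bounded operator $G:Y\to Y^*$. It satisfies $S^*G=GS$. Hence, on $Y^*\oplus Y$,
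\[
T_c=\begin{pmatrix}S^*&G\\0&S\end{pmatrix}\quad\text{satisfies}\quad
h(T_c)=\begin{pmatrix}h(S)^*&Gh'(S)\\0&h(S)\end{pmatrix}.
\]
By \eqref{bil}, $\|h(T_c)\|\le C\|h\|_A$, and $c^\circ$ is bounded on $Y$. By \eqref{f1},
\[
|c(h)|=|c^\circ(h(S)1)+\langle Gh'(S)1,1\rangle|\le C\|h(T_c)\| .
\]
None of the constants depends on $c$.

Since $H$ is a Hilbert space, the theorem of Cwikel and Reisner \cite{CR} shows that $Y$ is uniformly convex, with a lower bound for its modulus that depends only on $\eta$. The $\ell^2$-sum $Z$ of the spaces $Y$, taken over $c\in\mathcal S$, is therefore uniformly convex \cite{Day}. The operator $T=\bigoplus_cT_c$ on $Z^*\oplus Z$ has the required properties.
\end{proof}

The main step is to check that functionals on $\Ra_p$ meet this criterion.

\begin{proposition}\label{key}
Let $p>1$. There are $\vartheta$ and $C_1$, depending only on $\alpha$ and $p$, such that every $c$ in the unit ball of $(\Ra_p)^*$ satisfies the hypothesis of Lemma \ref{foguel} with $A=\tau^\alpha$.
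\end{proposition}

\begin{proof}
Testing $c$ on blocks shows that $\|c\|_*\le1$ and that, for intervals as in \eqref{int},
\begin{equation}\label{var}
\sum_{i=1}^N\|(a_{s_i}-a_{t_i})c\|_*\le N^{1/p}.
\end{equation}

\emph{Step 1: the two functionals.} Put $\chi(r)=c(a_{2^l})$ for $r\in I_l$, so that $|\chi|\le1$. Define
\[
c^\circ(F)=c(1)F(0)+\int_0^1F'(r)\chi(r)\,dr,\qquad
\psi(G)=\int_0^1\big(c(zE_rG)-G(r)\chi(r)\big)dr .
\]
Each $m_n$ increases on $[0,1]$, so $\int_0^1|F'|\le\|F\|$. Thus both functionals are bounded on $\tau^\alpha$. For polynomials $h$ and $F$,
\begin{equation}\label{psi}
\psi(h'F)=\int_0^1\big(c(D_rh\cdot E_rF)-h'(r)F(r)\chi(r)\big)dr .
\end{equation}
Taking $F=1$ gives \eqref{f1}.

\emph{Step 2: stopping times.} Let $0<\eps\le1/2$ and $q=p/(p-1)$, and put
\[
L=\eps^{-4},\qquad\kappa=4+q+1/\delta,\qquad\Lambda=\eps^{-\kappa}.
\]
Then $L/\Lambda\le(L/\Lambda)^\delta\le\eps$. Let $x_0=0$. As long as this is possible, let $x_i$ be the least $t>x_{i-1}$ with $\|(a_t-a_{x_{i-1}})c\|_*=\eps$. By \eqref{var}, there are at most $\eps^{-q}$ stopping times $x_1,x_2,\dots$. If $[s,t]$ contains none of them, then $\|(a_s-a_t)c\|_*\le2\eps$.

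Call $l\ge0$ \emph{bad} if $l=0$ or if $[2^l/\Lambda,2^{l+1}\Lambda]$ contains a stopping time. Otherwise call $l$ \emph{good}. The number $n_\eps$ of bad indices satisfies
\[
n_\eps\le1+\eps^{-q}(2\log_2\Lambda+2)\le C\eps^{-q-1}\le C\eps\Lambda .
\]
A \emph{run} $J$ is the union of the intervals $I_l$ over a maximal string of consecutive good indices. The corresponding intervals $[2^l/\Lambda,2^{l+1}\Lambda]$ overlap, so their union is an interval free of stopping times. Fix a point $t_J$ in it. Whenever $I_l\subset J$,
\begin{equation}\label{quiet}
\|(a_t-a_{t_J})c\|_*\le2\eps,\qquad 2^l/\Lambda\le t\le2^{l+1}\Lambda .
\end{equation}
In particular, $\chi=c(a_{t_J})+O(\eps)$ on $J$.

Fix a polynomial $F$, and put
\[
\E=\eps\|F\|+|F(1)|+\Lambda^M\sum_{l\text{ bad}}\int|F|\,d\nu_l .
\]
Every endpoint of a run is either $1$ or an endpoint of a bad interval. By Lemma \ref{local}, the sum of $|F|$ over the endpoints of all runs and of all bad intervals is $O(\E)$. The function $\chi$ is constant on each bad interval, and is constant up to $O(\eps)$ on each run. Therefore
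\begin{equation}\label{c0}
c^\circ(F)=O(\E).
\end{equation}

\emph{Step 3: the main estimate.} We prove that
\begin{equation}\label{main}
c(m_uE_rF)=F(r)\chi(r)+O(\E)\qquad\text{if $u$ is adapted to $r$}.
\end{equation}
We start from
\[
c(m_uE_rF)=c(m_u)F(0)+\int_0^rc(m_uD_\sigma F)\,d\sigma,
\]
where the first term is $O(\E)$. Put $e(\sigma)=\eps\|D_\sigma F\|+\|D_\sigma F-D_\sigma^LF\|$. By Lemma \ref{loc}, $\int_0^1e\le C\eps\|F\|$.

Let $\sigma\in I_l$ with $\sigma\le r$, and put $s=2^l/\Lambda$ and $t=2^{l+1}\Lambda$. If $j$ is adapted to $\sigma$, then $1+\min\{j,u\}\ge2^l/L$ and $j\le2^{l+1}L$. So Lemmas \ref{gain} and \ref{basic}(ii) give
\begin{equation}\label{small}
\|(1-a_s)m_jm_u\|\le C\eps,\qquad\|(1-m_j)a_t\|\le C\eps .
\end{equation}

Suppose first that $l$ is bad. Since $1-a_s^M=(1-a_s)(1+\dots+a_s^{M-1})$, it follows from \eqref{small} that
\[
c(m_uD_\sigma F)=c(m_ua_s^MD_\sigma F)+O(e(\sigma)).
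\]
Let $\sigma'\le\sigma''$ be the endpoints of $I_l\cap[0,r]$. By Lemma \ref{local}, the integral of the main term over this interval is
\[
c\big(m_ua_s^M(E_{\sigma''}F-E_{\sigma'}F)\big)=O\Big(\Lambda^M\int|F|\,d\nu_l+\Lambda^{-1}\|F\|\Big).
\]
As $n_\eps\le C\eps\Lambda$, the bad intervals contribute $O(\E)$ in total.

Suppose now that $I_l$ lies in a run $J$, and put $\beta_J=c(m_ua_{t_J})=O(1)$. We use the identity
\[
m_j-a_{t_J}=m_j(1-a_s)+m_j(a_s-a_t)-(1-m_j)a_t+(a_t-a_{t_J}).
\]
Together with \eqref{quiet} and \eqref{small}, it gives $c(m_um_j)=\beta_J+O(\eps)$ for every $j$ adapted to $\sigma$. The coefficients of $D_\sigma F$ in the basis $(m_j)$ add up to $(D_\sigma F)(1)=F'(\sigma)$. Hence
\[
c(m_uD_\sigma F)=\beta_JF'(\sigma)+O(e(\sigma)).
\]
Combining the two cases, we obtain
\[
c(m_uE_rF)=\sum_J\beta_J\int_{J\cap[0,r]}F'(\sigma)\,d\sigma+O(\E).
\]

If $r$ lies in a bad interval, the sum involves only values of $F$ at endpoints of runs, so it is $O(\E)$. Also $F(r)=O(\E)$ by Lemma \ref{local}, and \eqref{main} holds. If $r\in I_l\subset J$, the sum is $\beta_JF(r)+O(\E)$. With $t=2^{l+1}\Lambda$, we have $\|(1-m_u)a_t\|\le C\eps$, because $u$ is adapted to $r$. By \eqref{quiet},
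\[
\beta_J=c(m_ua_t)+O(\eps)=c(a_t)+O(\eps)=\chi(r)+O(\eps).
\]
So \eqref{main} holds in this case too.

\emph{Step 4: the measure.} Write $D_rh=\sum_ud_u(r)m_u$, so that $\sum_ud_u(r)=h'(r)$. The integrand in \eqref{psi} is
\[
\sum_ud_u(r)\big(c(m_uE_rF)-F(r)\chi(r)\big).
\]
The bracket is $O(\E)$ for adapted $u$, and $O(\|F\|)$ for all $u$. Lemma \ref{loc} gives
\begin{equation}\label{psiE}
|\psi(h'F)|\le C\|h\|\,\E .
\end{equation}
Let $\mu_\eps$ be the average of the point mass at $1$ and of the measures $\nu_l$ with $l$ bad. Put $\mu=\sum_{n\ge1}2^{-n}\mu_{2^{-n}}$. This probability measure does not depend on $h$ or $F$, and its support contains that of $\nu_0$. For $\eps=2^{-n}$ and $Q=\kappa M+q+2$, we have
\[
\E\le\eps\|F\|+C\eps^{-Q}\|F\|_{L^2(\mu)} .
\]
For $F\ne0$, choose $\eps$ comparable to $(\|F\|_{L^2(\mu)}/\|F\|)^{1/(Q+1)}\le1$. Then \eqref{c0} and \eqref{psiE} become \eqref{f2} and \eqref{f3}, with $\vartheta=1/(Q+1)$.
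\end{proof}

\begin{theorem}\label{extremal}
For every $p>1$ there is a $(C,\alpha)$-bounded operator $T_p$ on a superreflexive space such that
\[
\|f\|_{[p]}\le C\|f(T_p)\|,\qquad f\in\tau^\alpha .
\]
\end{theorem}

\begin{proof}
Polynomials are dense in $\Ra_p$, so its dual unit ball contains a countable norming set $\mathcal S$. Apply Proposition \ref{key} and Lemma \ref{foguel}. The upper bound in that lemma, for $h=m_n$, shows that the operator is $(C,\alpha)$-bounded. The lower bound extends from polynomials to $\tau^\alpha$ by density.
\end{proof}

We can now complete the answer to $(Q)$.

\begin{theorem}\label{max}
Let $\alpha>0$ and let $f$ be holomorphic in $\D$. The following are equivalent.
\begin{itemize}
\item[(a)] $f\in\Ra$.
\item[(b)] $\sup_{0\le r<1}\|f(rT)\|<\infty$ for every $(C,\alpha)$-bounded operator $T$ on a superreflexive space.
\item[(c)] $f(rT)$ converges in norm as $r\to1$, for every such $T$.
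\end{itemize}
In this case $E_rf\to f$ in $\Ra$.
\end{theorem}

\begin{proof}
After renorming, Theorem \ref{ext} shows that (a) implies (b). If (c) holds, then by Theorem \ref{extremal} the functions $E_rf$ satisfy the Cauchy condition in each $\Ra_p$, $p>1$. Their limit must be $f$. This gives (a) and the last assertion.

Assume (b). By Theorem \ref{extremal}, $S_p=\sup_r\|E_rf\|_{[p]}$ is finite for all $p>1$. Fix $T$, and let $p_0>1$ be the exponent that Theorem \ref{ext} provides after renorming. For $0\le\varrho_0<\dots<\varrho_n<1$, consider the seminorm
\[
\Psi(g)=\sum_{i=1}^n\|g(\varrho_iT)-g(\varrho_{i-1}T)\| .
\]
It is continuous for locally uniform convergence in $\D$. Let $b$ be an $N$-block. Lemma \ref{loc} and density give $\Psi(b)\le C_T\|b\|\le C_TN$, while Theorem \ref{ext} gives $\Psi(b)\le C_TnN^{1/p_0}$. The geometric mean of these bounds is $C_T\sqrt n\,N^{1/p}$, where $2/p=1+1/p_0$ and $p>1$. It follows that
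\[
\Psi(f)=\lim_{r\to1}\Psi(E_rf)\le C_TS_p\sqrt n .
\]
If $f(rT)$ did not converge, suitable points $\varrho_i$ would make $\Psi(f)$ grow linearly in $n$. Hence (c) holds.
\end{proof}

\begin{corollary}\label{char}
The space $\Ra$ is a Fr\'echet algebra. An operator $T$ on a superreflexive space $X$ is $(C,\alpha)$-bounded if and only if there is a continuous unital homomorphism $\theta:\Ra\to\B(X)$ with $\theta(z)=T$. This homomorphism is unique, and $\theta(f)=\lim_{r\to1}f(rT)$.
\end{corollary}

\begin{proof}
Condition (b) of Theorem \ref{max} is stable under products, so $\Ra$ is an algebra. Since $E_rf\to f$, polynomials are dense in it. By Theorems \ref{ext} and \ref{extremal}, the submultiplicative norms $\|f(T_p)\|$ define its topology. If $T$ is $(C,\alpha)$-bounded, then Theorem \ref{ext} gives a continuous map $\theta$, which is multiplicative because $(fg)(rT)=f(rT)g(rT)$. Uniqueness follows from density. Conversely, the sequence $(m_n)$ is bounded in $\Ra$, so the existence of $\theta$ implies $K_T<\infty$.
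\end{proof}

\section{Examples, counterexamples and concluding remarks}

We finish by comparing $\Ra$ with $\tau^\alpha$ and by testing the hypotheses of the main theorems. In the first two subsections we put $u_n=2^{n^2}$ and $z_n=1-1/u_n$. Since $a_t(z_n)=(1+t/u_n)^{-1}$, we have
\begin{equation}\label{lac}
|a_{u_j}(z_n)-\mathbf 1_{\{j<n\}}|\le2^{-(j+n)},\qquad j\ne n .
\end{equation}

\subsection{A function outside the Wiener algebra}

\begin{example}
Let $f=\sum_{l\ge1}l^{-1}(a_{u_{4l}}-a_{u_{4l+2}})$. The terms with $2^j\le l<2^{j+1}$ form $2^{-j}$ times a $2^j$-block. So $\|f\|_{[p]}\le\sum_j2^{j/p-j}<\infty$ for all $p>1$, and $f\in\Ra$. By \eqref{lac},
\[
f(z_{4l+1})-f(z_{4l+3})=l^{-1}+O(2^{-4l}).
\]
Thus $f$ has unbounded variation on $[0,1)$, and so $\hat f\notin\ell^1$. In particular, $\Ra\ne\tau^\alpha$.
\end{example}

\subsection{Superreflexivity is necessary}

\begin{theorem}
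A Banach space $X$ is superreflexive if and only if every $(C,\alpha)$-bounded operator $T$ on a closed subspace of $X$ induces a continuous unital homomorphism on $\Ra$ with $z\mapsto T$.
\end{theorem}

\begin{proof}
One implication is Corollary \ref{char}. Suppose that $X$ is not superreflexive. Albiac, Ansorena and Wojtaszczyk \cite{AAW} proved that $X$ then contains a basic sequence $(e_l)$ whose coordinate projections satisfy $\sup_{|\Omega|\le N}\|P_\Omega\|\ge N/C$ for all $N$.

On the closed span of $(e_l)$, define $Te_l=z_{2l-1}e_l$. By summation by parts, monotone sequences in $[0,1]$ are uniformly bounded multipliers of a basis. So $T$ is power bounded, and hence $(C,\alpha)$-bounded. By \eqref{lac},
\[
\|(a_{u_{2i-2}}-a_{u_{2i}})(T)-P_{\{i\}}\|\le C\sum_{l\ge1}4^{-i-l}\le C4^{-i}.
\]
For $|\Omega|\le N$, the function $b=\sum_{i\in\Omega}(a_{u_{2i-2}}-a_{u_{2i}})$ is an $N$-block, and $\|b(T)\|\ge\|P_\Omega\|-C$. A continuous homomorphism would give $\|b(T)\|\le CN^{1/p}$ for some $p>1$, which is impossible.
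\end{proof}

\subsection{Larger weights}
Theorem 3.5 of \cite{ALMV} also applies when $\|h_n(T)\|\le Ck^{\gamma+1}(n)$ with $\gamma>\alpha$. For these weights superreflexivity gives no improvement. This is in the spirit of Varopoulos's theorem that $\ell^1(\mathbb Z,(1+|n|)^\gamma)$ is isomorphic to an operator algebra for $\gamma>1/2$; see \cite{LSS}.

\begin{theorem}
Let $\gamma>\alpha$. There is an operator $T$ on a superreflexive space for which $\|f(T)\|$ is equivalent to the norm of $f$ in $\tau^\alpha(k^{\gamma+1})$.
\end{theorem}

\begin{proof}
For $f=\sum\lambda_nm_n$ put $\|f\|_{(s)}=\sum|\lambda_n|(n+1)^s$. Let $\beta=\gamma-\alpha$ and $\kappa=\min\{\beta,1/2\}$. The norm of $A=\tau^\alpha(k^{\gamma+1})$ is equivalent to $\|\cdot\|_{(\beta)}$. For $c$ in a countable norming subset of the unit ball of $A^*$, take
\[
c^\circ(F)=c(1)F(0),\qquad\psi(G)=\int_0^1c(zE_rG)\,dr,
\]
and let $\mu$ be normalized arc length on the unit circle. Then \eqref{f1} and \eqref{f2} are clear.

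The polynomial $D_rm_n\cdot E_rm_j$ has degree at most $n+j$. By Lemmas \ref{basic}(iii) and \ref{loc},
\[
|\psi(m_n'm_j)|\le C(n+j+1)^\beta\int_0^1m_n'(r)m_j(r)\,dr .
\]
The integral is at most $1$. For $j>n\ge1$ it is at most $C\sqrt{n/j}$, as one sees by splitting it at $1-r=(nj)^{-1/2}$ and using $m_n'\le n$ near $1$. So $|\psi(m_n'm_j)|\le C(n+1)^\beta(j+1)^{\beta-\kappa}$, and
\[
|\psi(h'F)|\le C\|h\|_{(\beta)}\|F\|_{(\beta-\kappa)} .
\]
For $r=1-\rho$, Lemma \ref{loc} gives $\|m_j-E_rm_j\|\le C\min\{1,j\rho\}\le C(j\rho)^\kappa$. Also $\|z^n\|_{(\beta)}\le C(n+1)^\gamma$. Writing $F=(F-E_rF)+E_rF$, we obtain
\[
\|F\|_{(\beta-\kappa)}\le C\rho^\kappa\|F\|_{(\beta)}+C\rho^{-\gamma-1}\|F\|_{L^2(\mu)},\qquad0<\rho\le1 .
\]
Optimizing in $\rho$ gives \eqref{f3} with $\vartheta=\kappa/(\kappa+\gamma+1)$, and Lemma \ref{foguel} applies.
\end{proof}

\subsection{Hilbert spaces}
One might expect that Hilbert spaces suffice in Theorem \ref{max}(b). We show that they do not, for any $\alpha>0$. The following lemma also shows that the gain of $\Ra_p$ over $\tau^\alpha$ on polynomials is at most logarithmic in the degree.

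\begin{lemma}\label{log}
If $f$ is a polynomial of degree at most $d$, with $d\ge2$, then
\[
\|f\|\le C(\log d)^{1-1/p}\|f\|_{[p]} .
\]
\end{lemma}

\begin{proof}
Choose $c$ with $\|c\|_*\le1$, $c(f)=\|f\|$ and $c(m_n)=0$ for $n>d$. By \eqref{weyl}, $c$ is continuous for the supremum norm.

Let $l\le n$ and $n>d$, and apply Lemma \ref{basic}(iv) to $h_lh_n$. The functional $c$ annihilates the first sum and all but at most $d+1$ terms of the second. On each remaining term it is $O(n^{\alpha-1}k^{\alpha+1}(l))$. So $|c(m_lm_n)|\le Cd/n$. It follows that $\|m_jc\|_*\le Cd/(j+1)$ for all $j$.

Since $k^{\alpha+1}(j)/(j+1)\le Ck^\alpha(j)$, averaging against $\pi_t$ gives $\|a_tc\|_*\le Cd/(1+t)$. Therefore
\[
\int_0^\infty\|(\partial_ta_t)c\|_*\,dt\le C\int_0^\infty\min\Big\{1,\frac d{1+t}\Big\}\frac{dt}{1+t}\le C\log d .
\]
Every $N$-block thus satisfies $|c(b)|\le C\min\{N,\log d\}\le CN^{1/p}(\log d)^{1-1/p}$. The lemma follows.
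\end{proof}

The upper estimate in the next proof is the tensor product argument of Peller \cite{Pe}.

\begin{proposition}
There is a holomorphic function $f\notin\Ra$ such that $\sup_r\|f(rT)\|<\infty$ for every $(C,\alpha)$-bounded operator $T$ on a Hilbert space.
\end{proposition}

\begin{proof}
Fix an integer $R$ so large that, for every $j\ge1$, the Taylor coefficients of $m_{R^j}$ with indices in $(R^{j-1},R^j]$ add up to at least $3/4$. For $N\ge1$ put $n_l=l(R^N+1)$ and
\[
g_l=\sum_{j=1}^Ne^{2\pi\ii jl/N}m_{R^j},\qquad f_N=N^{-3/2}\sum_{l=1}^Ng_lm_{n_l}.
\]
The matrix $(e^{2\pi\ii jl/N})$ has norm $\sqrt N$. Applying this to the vectors $m_{R^j}(T)x$ and $m_{n_l}(T)^*y$, we get $\|f_N(T)\|\le K_T^2$ on Hilbert space. In particular $\|f_N\|_\infty\le1$.

By the choice of $R$, $\|g_l\|_{\ell^1}\ge N/2$. The intervals $[n_l,n_l+R^N]$ are disjoint and lie beyond $R^N$. So Lemma \ref{basic}(iv) gives
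\[
\|f_N\|\ge N^{-3/2}\sum_l\|g_l\|_{\ell^1}\ge\sqrt N/2 .
\]
As $\log\deg f_N\le CN$, Lemma \ref{log} yields $\|f_N\|_{[3/2]}\ge N^{1/6}/C$. By the closed graph theorem, there is $(\xi_N)\in\ell^1$ such that $f=\sum\xi_Nf_N$ does not belong to $\Ra_{3/2}$. On the other hand, $\|f(rT)\|\le K_T^2\sum|\xi_N|$ on Hilbert space, since $K_{rT}\le K_T$.
\end{proof}

The maximal algebras for Banach spaces, superreflexive spaces and Hilbert spaces are therefore all different. The first is $\tau^\alpha$ and the second is $\Ra$. An explicit description of the third remains open.

\end{document}
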